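\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\I}{\mathcal I}
\newcommand{\cP}{\check P}
\newcommand{\cQ}{\check Q}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Singular cotangent bundle reduction by slicing the momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
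\maketitle

\begin{abstract}
We give a short proof of the theorem of Diez and Rudolph on singular cotangent bundle reduction of Fr\'echet manifolds. A single chart yields the symplectic strata and the seams, shows that the seams are coisotropic, and makes the hypothesis of symplectically closed orbits unnecessary. One clause of the original statement, the frontier condition for the seams, is false: we give a counterexample and prove the clause after splitting each seam into open and closed parts.
\end{abstract}

\tableofcontents

\section{Introduction}

The phase space of a gauge theory is a cotangent bundle $T^*Q$, on which the gauge group $G$ acts with a momentum map $J$. The physical states form the quotient $\cP=J^{-1}(0)/G$, which is in general singular. In finite dimensions, Sjamaar and Lerman \cite{SL} decomposed such quotients into symplectic manifolds indexed by orbit types. Emmrich and R\"omer \cite{ER} identified $\cP$ with $T^*(Q/G)$ when $Q$ has a single orbit type. The general case is due to Perlmutter, Rodr\'iguez-Olmos and Sousa-Dias \cite{PRS}. They cut each symplectic stratum into \emph{seams}, according to the orbit type of the base point, and showed that one seam is a cotangent bundle and that all are coisotropic.

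Diez and Rudolph \cite{DR} carried this picture over to Fr\'echet manifolds. They use a slice in $Q$ to simplify the momentum map. They then appeal to singular reduction of linear symplectic actions on Fr\'echet spaces, to the Bifurcation Lemma and to a result on symplectic subspaces, whose proofs are in the thesis \cite{Diez}. This route assumes that the orbits are symplectically closed, and it needs a separate reduction theorem for one orbit type. The later general theory \cite{DRgeneral} does not replace it because, as explained there, the seams require their own normal form. We know of no other proof.

\emph{In this paper, we obtain the strata and the seams from one chart. Beyond the hypotheses, the only analytic input is the implicit function theorem for finitely many unknowns.}
After slicing $Q$ at the base point of a covector, we slice a second time, in the momentum variable alone. The constraint then consists of finitely many equations, which we solve for finitely many position variables. In the resulting chart the seam is a linear subspace, and the momentum directions form a Lagrangian subspace contained in it. This shows at once that the reduced form is non-degenerate and that the seam is coisotropic. The latter was left open in \cite[Section~2.4]{DR}.

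\emph{We also correct the frontier condition for the seams.}
The theorem in \cite{DR} asserts that the seams, labelled by two conjugacy classes, satisfy this condition. Example~\ref{ex:counter} shows that they need not, even for a linear action of the symmetric group $S_4$. That clause therefore cannot be proved as printed. We determine exactly which seams accumulate at a given point, and deduce the clause for a canonical splitting of each seam into open and closed parts. All other assertions are proved as stated, with one hypothesis fewer. The result is Theorem~\ref{thm:main}, and Remark~\ref{rem:literal} lists cases in which no splitting is needed.

Several ingredients are borrowed. The first slicing, and the idea of normalizing only the momentum map, come from \cite{DR}. Passing to the fixed points of a stabilizer is a device of \cite{SL}. Lemma~\ref{lem:slice} is the classical slice construction \cite{Palais}; a Fr\'echet version is in \cite{DRslice}, but we include the short proof. The extremum argument in Lemma~\ref{lem:tilt} is the standard way to show that a normal space meets every orbit, see \cite{Dadok}. Our refinement of the seams is modelled on the Morita types of \cite{CM}.

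\section{Singular cotangent bundle reduction}

\subsection{The setting}

Let a Fr\'echet Lie group $G$ act smoothly on a Fr\'echet manifold $Q$. Conventions and standard facts are collected in Appendix~\ref{app}. As in \cite{DR}, a cotangent bundle $T^*Q$ is a Fr\'echet vector bundle with a smooth, fibrewise non-degenerate pairing with $TQ$. Its canonical $1$-form $\theta$ pairs a covector $p$ with the projection to $TQ$ of a tangent vector at $p$, and $\omega=d\theta$. We make three assumptions, which are those of \cite{DR} without the condition on symplectic closedness.
\begin{enumerate}[label=(A\arabic*)]
\item The action lifts smoothly to $T^*Q$, preserving the pairing. It has a momentum map $J$, given by $\kappa(J(p),\xi)=\pair{p}{\xi\cdot q}$ for $p\in T_q^*Q$ and a dual pair $\kappa\colon\g^*\times\g\to\mathbb R$. There is a $G$-equivariant vector bundle isomorphism $TQ\to T^*Q$.
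\item The action on $Q$ is proper and has a compatible slice at every point.
\item The decomposition of $Q$ into orbit types satisfies the frontier condition.
\end{enumerate}

To explain (A2), let $S$ be a slice at $q$ and put $H=G_q$. We view $S$ as an invariant neighbourhood of $q=0$ in a representation $X$ of the compact Lie group $H$. Let $\m$ be an invariant closed complement of $\h$ in $\g$, and let $\m^*\subseteq\g^*$ be the annihilator of $\h$. Then $T_sQ=\m\cdot s\oplus X$ for $s\in S$. Let $T^*S$ be the image of $TS=S\times X$ under the isomorphism in (A1). Thus $T^*S=S\times X$ too, and its pairing with $TS$ is a smooth $H$-invariant family of non-degenerate bilinear forms
\[
b_s\colon X\times X\to\mathbb R,\qquad s\in S .
\]
We do not assume that $b_s$ is symmetric, definite or independent of $s$.

\begin{defn}
The slice $S$ is \emph{compatible} if the formula
\begin{equation}\label{eq:Phi}
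\pair{\Phi(\nu,s,\alpha)}{\rho\cdot s+v}=\kappa(\nu,\rho)+b_s(\alpha,v),\qquad \rho\in\m,\ v\in X,
\end{equation}
defines a diffeomorphism $\Phi\colon\m^*\times S\times X\to T^*Q|_S$.
\end{defn}

This is the compatibility condition of \cite[Section~2.2]{DR}, written out for the models $T^*S$ and $T^*(G\times_HS)=G\times_H(\m^*\times T^*S)$ chosen there. Indeed, that condition asks that the cotangent lift of the tube map be a diffeomorphism, and $\Phi$ is the inverse of this lift over $S$.

We write $P=J^{-1}(0)$, $\cP=P/G$ and $\cQ=Q/G$, and $\pi\colon P\to\cP$ for the projection. A superscript $K$ denotes $K$-fixed points. A subscript $(K)$ denotes the points whose stabilizer is conjugate to $K$ \emph{in $G$}. The \emph{preseam} $P^{(K)}_{(H)}$ consists of the points of $P_{(K)}$ whose base point lies in $Q_{(H)}$, and its image $\cP^{(K)}_{(H)}$ is a \emph{seam}. It is empty unless $(K)\le(H)$, that is, unless $K$ is conjugate to a subgroup of $H$.

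\subsection{Two slices and the normal form}

By \eqref{eq:Phi}, the map $\Phi$ is fibrewise linear and $H$-equivariant. We regard $S\times X$ as a subset of $T^*Q$ via $\Phi(0,\cdot,\cdot)$. On this subset,
\begin{equation}\label{eq:theta}
\theta_{(s,\alpha)}(v,w)=b_s(\alpha,v).
\end{equation}
Evaluating \eqref{eq:Phi} on $\m\cdot s$ and on $\h\cdot s\subseteq X$ gives
\begin{equation}\label{eq:j}
P\cap T^*Q|_S=\{(s,\alpha)\in S\times X: j(s,\alpha)=0\},\qquad j(s,\alpha)(\xi)=b_s(\alpha,\xi\cdot s)\quad(\xi\in\h).
\end{equation}
The map $j$ vanishes on $S^H\times X$. In particular, the fibre of $P$ over $q$ is $\{0\}\times X$.

\begin{lemma}\label{lem:types}
The same subgroups of $G$ occur as stabilizers in $P$ and in $Q$.
\end{lemma}
\begin{proof}
The zero section lies in $P$. Conversely, the covector $(0,\alpha)$ has the same stabilizer $H_\alpha$ as the point $t\alpha\in S$, for small $t\ne0$.
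\end{proof}

The second slice is taken in $X$.

\begin{lemma}\label{lem:slice}
Let $x\in X$ and $K=H_x$. Let $\n$ be a complement of $\kk$ in $\h$, and let $W$ be a closed $K$-invariant complement of $\h\cdot x$ in $X$. There are an open neighbourhood $O$ of $0$ in $\n$ and a $K$-invariant open neighbourhood $B$ of $x$ in $x+W$ such that:
\begin{enumerate}
\item $(\xi,\beta)\mapsto\exp(\xi)\beta$ is a diffeomorphism of $O\times B$ onto an open subset of $X$;
\item if $h\in H$ and $hB\cap B\ne\emptyset$, then $h\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r\colon X\to\h\cdot x$ be the projection along $W$, and consider the equation $r(\exp(-\xi)z-x)=0$. At $(z,\xi)=(x,0)$ its $\xi$-derivative is the isomorphism $\xi\mapsto-\xi\cdot x$ from $\n$ to $\h\cdot x$. By Theorem~\ref{thm:ift} it has a unique small solution $\xi(z)$, which is smooth in $z$. Then $z\mapsto(\xi(z),\exp(-\xi(z))z)$ is a smooth local inverse of the map in (i).

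If (ii) failed for arbitrarily small $B$, there would be $\beta_i,\beta_i'\to x$ in $x+W$ and $h_i\notin K$ with $h_i\beta_i=\beta_i'$. A subsequence of $(h_i)$ converges, necessarily to an element of $K$. Along it, $h_i=\exp(\xi_i)k_i$ with $k_i\in K$ and $\xi_i\to0$ in $\n$. Since $k_i\beta_i\to x$ in $x+W$, part (i) forces $\xi_i=0$ for large $i$, a contradiction.
\end{proof}

Given $p\in P$, we always take the slice $S$ at its base point $q$. Thus $p=(0,\alpha)$ and $K:=G_p=H_\alpha$. Choose $W$, $O$ and $B$ as in Lemma~\ref{lem:slice} for $x=\alpha$. Let $\chi\colon U\to G$ be the local section of $G\to G/H$ belonging to $S$, and put $\Gamma=U\times O$.

\begin{prop}[Normal form]\label{prop:normal}
The map
\[
\Gamma\times\m^*\times S\times B\to T^*Q,\qquad (u,\xi,\nu,s,\beta)\mapsto\chi(u)\exp(\xi)\,\Phi(\nu,s,\beta),
\]
is a diffeomorphism onto an open neighbourhood of $p$. An element of $G$ that maps some point of $S\times B$ into $S\times B$ belongs to $K$. In these coordinates, omitting $\nu=0$,
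\begin{equation}\label{eq:model}
P_{(K)}=\Gamma\times C,\qquad P^{(K)}_{(H)}=\Gamma\times S^H\times B^K,
\end{equation}
where $C=\{(s,\beta)\in S^K\times B^K: j(s,\beta)=0\}$.
\end{prop}
\begin{proof}
By (SL2), the map $(u,p')\mapsto\chi(u)p'$ identifies $U\times T^*Q|_S$ with an open subset of $T^*Q$. The first claim follows from this, the equivariance of $\Phi$ and Lemma~\ref{lem:slice}(i). The second follows from (SL1) and Lemma~\ref{lem:slice}(ii).

Hence the stabilizer of $(s,\beta)\in S\times B$ lies in $K$, and it is conjugate to $K$ only if it equals $K$. Likewise, $G_s$ is conjugate to $H$ only if $s\in S^H$. Now \eqref{eq:model} follows from \eqref{eq:j}.
\end{proof}

\subsection{The symplectic strata}

\begin{thm}\label{thm:strata}
Each $P_{(K)}$ is a submanifold of $T^*Q$, and $\cP_{(K)}$ is a manifold such that $\pi\colon P_{(K)}\to\cP_{(K)}$ is a submersion. There is a unique $2$-form $\check\omega$ on $\cP_{(K)}$ with $\pi^*\check\omega=\omega|_{P_{(K)}}$, and it is symplectic.
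\end{thm}

The proof rests on two lemmas about $C$ at the point $p$. Put
\[
Y=\{v\in X: b_0(\h\cdot\alpha,v)=0\}.
\]
This closed $K$-invariant subspace has finite codimension. It contains $X^H$, because $b_0(\xi\cdot\alpha,v)=-b_0(\alpha,\xi\cdot v)$. Choose a complement $F$ of $Y^K$ in $X^K$.

\begin{lemma}\label{lem:graph}
Near $p$, the set $C$ is the graph $\{(y+f(y,\beta),\beta)\}$ of a smooth $F$-valued map $f$, defined near $(0,\alpha)$ in $Y^K\times B^K$. Moreover, $T_pC=Y^K\times W^K$, and $f(y,\beta)=0$ for $y\in X^H$.
\end{lemma}
\begin{proof}
On $S^K\times B^K$, the map $j$ takes values in the finite-dimensional space $E=((\h/\kk)^*)^K$. Its derivative at $(0,\alpha)$ is $(v,w)\mapsto\lambda(v)$, where
\[
\lambda(v)(\xi)=b_0(\alpha,\xi\cdot v)=-b_0(\xi\cdot\alpha,v).
\]
Since $\h/\kk\cong\h\cdot\alpha$ and $b_0$ is non-degenerate, $\lambda$ maps $X$ onto $(\h/\kk)^*$ with kernel $Y$. By averaging, it maps $X^K$ onto $E$, so it restricts to an isomorphism $F\to E$. Theorem~\ref{thm:ift} now gives $f$, with vanishing derivative at $(0,\alpha)$. The last claim follows from uniqueness, since $j=0$ on $S^H\times B^K$.
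\end{proof}

\begin{lemma}\label{lem:lagrange}
The form $\omega$ is non-degenerate on $T_pC$, and $V=\{0\}\times W^K$ is its own $\omega$-orthogonal in $T_pC$.
\end{lemma}
\begin{proof}
First, $b_0$ is non-degenerate on $W\times Y$. If $v\in Y$ is annihilated by $W$, then it is annihilated by $\h\cdot\alpha\oplus W=X$, so $v=0$. Suppose that $w\in W$ annihilates $Y$. As $Y$ is the common kernel of the finite-dimensional space of forms $b_0(\xi\cdot\alpha,\cdot)$, the form $b_0(w,\cdot)$ belongs to that space. So $w\in\h\cdot\alpha\cap W=0$. By averaging, $b_0$ is also non-degenerate on $W^K\times Y^K$.

Differentiating \eqref{eq:theta} gives
\[
\omega_p\bigl((v,w),(v',w')\bigr)=b_0(w,v')-b_0(w',v)+c(v,v'),
\]
where the bilinear form $c$ comes from the dependence of $b_s$ on $s$. Thus $(v,w)$ is orthogonal to $V$ exactly when $v=0$. If $(0,w)$ is orthogonal to all of $T_pC$, then $b_0(w,Y^K)=0$, so $w=0$.
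\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
Shrink $C$ to the graph in Lemma~\ref{lem:graph}. Since fixed subspaces are complemented, \eqref{eq:model} shows that $P_{(K)}$ is a submanifold. By Proposition~\ref{prop:normal}, distinct points of $C$ lie in distinct orbits. As $\pi$ is open, it maps $C$ homeomorphically onto an open subset of $\cP_{(K)}$. We take these maps as charts. A transition map from $C$ to $C'$ is locally the action of one element of $G$ followed by the projection $\Gamma'\times C'\to C'$, so it is smooth. In a chart, $\pi$ is the projection $\Gamma\times C\to C$.

The form $\theta$ is $G$-invariant, and at points of $P$ it vanishes along the orbits. On $\Gamma\times C$ it is therefore the pull-back of $\theta|_C$. Since $\pi$ is a submersion, the forms $\theta|_C$ glue to a $1$-form $\check\theta$ with $\pi^*\check\theta=\theta|_{P_{(K)}}$, and $\check\omega=d\check\theta$ is the unique form with the required pull-back. By Lemma~\ref{lem:lagrange} it is non-degenerate at $\pi(p)$, and $p$ was arbitrary.
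\end{proof}

\subsection{The seams}

\begin{prop}\label{prop:seams}
Let $(K)\le(H)$ be orbit types.
\begin{enumerate}
\item The seam $\cP^{(K)}_{(H)}$ is a coisotropic submanifold of $\cP_{(K)}$.
\item It is a smooth fibre bundle over $\cQ_{(H)}$. If it is not empty, then the bundle projection is surjective.
\item The principal seam $\cP^{(H)}_{(H)}$ is open in $\cP_{(H)}$. It is a cotangent bundle of $\cQ_{(H)}$, and $\check\omega$ is its canonical symplectic form.
\end{enumerate}
\end{prop}

Since cotangent bundles of Fr\'echet manifolds involve a choice, (iii) is the meaning given in \cite{DR} to a symplectomorphism $\cP^{(H)}_{(H)}\cong T^*\cQ_{(H)}$.

\begin{proof}
(i) Take $p$ in the preseam. By \eqref{eq:model} and Lemma~\ref{lem:graph}, the seam is given in the chart $(y,\beta)$ by the linear condition $y\in X^H$. Its tangent space $X^H\times W^K$ contains $V$, and so it contains its own $\omega$-orthogonal by Lemma~\ref{lem:lagrange}.

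(ii) Let $G_q=H$. The set $S^H$ is a chart of $\cQ_{(H)}$. By \eqref{eq:j} and (SL1), the part of the seam above this chart is
\begin{equation}\label{eq:bundle}
(S^H\times X_{(K)})/H=S^H\times(X_{(K)}/H).
\end{equation}
Apply \eqref{eq:model} at $(0,\alpha)$ for each $\alpha\in X_{(K)}$. It shows that the products $S^H\times B^{H_\alpha}$ are smooth charts of the seam, and they cover \eqref{eq:bundle}. Their transition maps act on the second factor only. Hence $X_{(K)}/H$ is a manifold and \eqref{eq:bundle} is a smooth local trivialization.

By scaling, $X_{(K)}$ is non-empty exactly when $q$ lies in the closure of $Q_{(K)}$. By (A3), this holds for all $q\in Q_{(H)}$ or for none.

(iii) For $K=H$, the two sets in \eqref{eq:model} coincide, so the principal seam is open. Its fibre over the orbit of $q$ is the vector space of $G_q$-fixed covectors in $P\cap T_q^*Q$. The trivializations \eqref{eq:bundle} become $S^H\times X^H$ and are fibrewise linear, so we have a vector bundle.

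Covectors in $P$ annihilate the orbit directions. Hence the pairing of $T^*Q$ with $TQ_{(H)}$ descends to a pairing of this bundle with $T\cQ_{(H)}$. In the chart it is the restriction of $b_s$ to $X^H\times X^H$, which is smooth and, by averaging, non-degenerate. By \eqref{eq:theta}, the associated canonical $1$-form is $\check\theta$.
\end{proof}

\subsection{The frontier condition and the secondary stratification}

It remains to see how the pieces fit together. The two labels of a seam do not record the position of $G_p$ inside $G_q$, and this position affects the closure relations.

\begin{example}\label{ex:counter}
Let $G=S_4$ act by left translation on the space $Q$ of real functions on $G$. Then $P=T^*Q=Q\times Q$, the assumptions (A1) and (A2) hold, and the orbits are symplectically closed. Let $1_M$ be the indicator function of a subgroup $M$. If $x\in Q^M$, then $x+t1_M$ has stabilizer $M$ for all but finitely many $t$. So the closure of $Q_{(M)}$ is $G\cdot Q^M$, a union of orbit types, and (A3) holds as well.

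Consider the dihedral group $D=\langle(1234),(13)\rangle$ and its subgroups
\[
L=\langle(1234)\rangle,\qquad K_1=\langle(13)(24)\rangle,\qquad K_2=\langle(12)(34)\rangle .
\]
Since $K_1$ and $K_2$ are conjugate in $G$, both points $p_i=(1_D,1_{K_i})$ lie in $P^{(K_1)}_{(D)}$. The point $p_1$ is the limit, as $t\downarrow0$, of the points $(1_D+t1_L,1_{K_1})$ of $P^{(K_1)}_{(L)}$.

On the other hand, let $p$ be close to $p_2$, with base point $q$. Then $G_p\subseteq K_2$ and $G_q\subseteq D$. If $p$ belonged to $P^{(K_1)}_{(L)}$, we would have $G_p=K_2$. We would also have $G_q=L$, as $L$ is the only cyclic subgroup of order four in $D$. This is impossible, because $G_p\subseteq G_q$ and $K_2\not\subseteq L$.

Thus the seam $\cP^{(K_1)}_{(D)}$ meets the closure of $\cP^{(K_1)}_{(L)}$ without being contained in it. The frontier condition for seams fails in $\cP$, and already in the symplectic stratum $\cP_{(K_1)}$.
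\end{example}

The argument in \cite[Section~2.4]{DR}, and in \cite[Lemma~5.4.6]{Diez}, approximates the base point and the covector separately. The example shows that the two approximations cannot always be combined.

We therefore keep more information. Let $\I(q)$ be the set of stabilizers of the linear $G_q$-action on $T_qQ/\g\cdot q$. This representation is $X$, so
\begin{equation}\label{eq:I}
\I(q)=\{H_x:x\in X\}=\{G_s:s\in S\}=\{G_p:p\in P\cap T_q^*Q\}.
\end{equation}
For a subgroup $L$, let $\I(q)|_L$ be the set of members of $\I(q)$ contained in $L$.

\begin{defn}
The \emph{type} of $p\in P\cap T_q^*Q$ is the class $[G_p,\I(q)]$ of the pair $(G_p,\I(q))$ under simultaneous conjugation by $G$. A \emph{refined seam} is the image in $\cP$ of the set of all points of one type.
\end{defn}

Since $G_q$ is the largest member of $\I(q)$, each refined seam lies in a single seam. The next lemma moves the base point and the covector together.

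\begin{lemma}\label{lem:tilt}
Let $x,\alpha\in X$ and suppose that $K=H_\alpha$ is contained in $H_x$. There are an element $n\in H$ normalizing $K$ and points $\alpha_t\in X$, with $\alpha_t\to\alpha$ as $t\to0$, such that $(t\,nx,\alpha_t)$ lies in $P$ and has stabilizer $K$ for all small $t\ne0$.
\end{lemma}
\begin{proof}
Choose $n$ in the compact normalizer of $K$ in $H$ so that $b_0(\alpha,nx)$ is maximal, and put $y=nx$. Then $K\subseteq H_y$, so the linear form $\xi\mapsto b_0(\alpha,\xi\cdot y)$ on $\h$ is $K$-invariant. It vanishes on $\h^K$ by maximality, and hence on $\h$ by averaging. Thus $\alpha$ lies in
\[
A=\{\beta\in X:b_0(\beta,\h\cdot y)=0\}.
\]
Let $A'$ be an $H_y$-invariant complement of $A$. The finite-dimensional spaces $A'$ and $\h\cdot y$ are put in duality by $b_0$, and so by $b_{ty}$ for small $t$. Hence there is a unique $a_t\in A'$ with $b_{ty}(\alpha+a_t,\h\cdot y)=0$, and $a_t\to0$. Put $\alpha_t=\alpha+a_t$. Then $(ty,\alpha_t)\in P$ by \eqref{eq:j}.

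By uniqueness, $K$ fixes $a_t$. Conversely, an element of $H_y$ that fixes $\alpha_t$ also fixes its $A$-component $\alpha$, and so lies in $K$.
\end{proof}

\begin{lemma}\label{lem:hereditary}
For $s\in S$ we have $\I(s)=\I(q)|_{G_s}$. Every member of this set is the stabilizer of points of $X$ arbitrarily close to $s$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:slice} at $x=s$. As representations of $G_s$,
\[
T_sQ/\g\cdot s\cong X/\h\cdot s\cong W .
\]
By Lemma~\ref{lem:slice}(ii), a point $s+w\in B$ has stabilizer $(G_s)_w$ in $H$. Scaling $w$, we see that every member of $\I(s)$ is the stabilizer of points arbitrarily close to $s$. In particular, $\I(s)\subseteq\I(q)|_{G_s}$.

Conversely, let $K=H_\alpha\subseteq G_s$. Lemma~\ref{lem:tilt}, together with \eqref{eq:I} at the point $t\,ns$, gives $K\in\I(t\,ns)$ for small $t\neq0$. Since $n$ normalizes $K$, we get $K\in\I(ts)$. Finally, $\I(ts)=\I(s)$, because $G_{ts}=G_s$ and $\h\cdot ts=\h\cdot s$.
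\end{proof}

\begin{prop}\label{prop:near}
Let $p\in P$ have base point $q$. In every sufficiently small neighbourhood of $p$ in $P$, the types that occur are exactly
\begin{equation}\label{eq:near}
[K,\I(q)|_L]\qquad\text{with}\quad K,L\in\I(q),\quad K\subseteq L\cap G_p .
\end{equation}
\end{prop}
\begin{proof}
Write $p=(0,\alpha)$. By Proposition~\ref{prop:normal}, each nearby point of $P$ is a translate of some $z=(s,\beta)\in S\times B$ with $G_z\subseteq G_p$. By \eqref{eq:I} and Lemma~\ref{lem:hereditary}, its type has the form \eqref{eq:near} with $K=G_z$ and $L=G_s$.

Conversely, let $K$ and $L=H_x$ be as in \eqref{eq:near}. Lemma~\ref{lem:hereditary}, applied to a small multiple of $\alpha$, shows that $\alpha$ is a limit of points $\alpha'$ with $H_{\alpha'}=K$. By Lemma~\ref{lem:tilt}, each $(0,\alpha')$ is a limit of points $(t\,nx,\alpha'_t)$ of $P$. Their type is $[K,\I(q)|_{nLn^{-1}}]$, and conjugation by $n^{-1}$ turns this into $[K,\I(q)|_L]$.
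\end{proof}

\begin{coro}\label{cor:frontier}
\begin{enumerate}
\item Each refined seam is open and closed in its seam. The closure of a refined seam, or of a seam, is a union of refined seams.
\item The closure of each $\cP_{(K)}$ is a union of sets $\cP_{(K')}$.
\item The principal seam $\cP^{(K)}_{(K)}$ is dense in $\cP_{(K)}$.
\end{enumerate}
\end{coro}
\begin{proof}
Since $\pi$ is open, closures of invariant sets may be computed in $P$.

(i) Every point $(s,\beta)$ of the chart $S^H\times B^K$ has stabilizer $K$ and satisfies $\I(s)=\I(q)$. So the type is locally constant on each seam. The second claim holds because the list \eqref{eq:near} depends only on the type of $p$.

(ii) Let $p=(0,\alpha)$, and put $q'=t\alpha\in S$ for a small $t\ne0$. Then $G_{q'}=G_p$ and $\I(q')=\I(q)|_{G_p}$. By Proposition~\ref{prop:near}, $p$ lies in the closure of $P_{(K)}$ exactly when $\I(q')$ contains a conjugate of $K$. By \eqref{eq:I} at $q'$, this means that $q'$ lies in the closure of $Q_{(K)}$. By (A3), this condition depends only on the orbit type $(G_{q'})=(G_p)$.

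(iii) Take $K=L=G_p$ in \eqref{eq:near}.
\end{proof}

We can now collect the results.

\begin{thm}[Reduction at zero]\label{thm:main}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}
\item The sets $J^{-1}(0)$ and $Q$ have the same orbit types.
\item The sets $\cP_{(K)}$ form a stratification of $\cP$. Each is a manifold with a symplectic form $\check\omega$, characterized by $\pi^*\check\omega=\omega|_{P_{(K)}}$.
\item The stratum $\cP_{(K)}$ is the disjoint union of the seams $\cP^{(K)}_{(H)}$ with $(H)\ge(K)$. Each seam is a coisotropic submanifold and a smooth fibre bundle over $\cQ_{(H)}$. The refined seams in $\cP_{(K)}$ form a stratification of $\cP_{(K)}$.
\item The principal seam $\cP^{(H)}_{(H)}$ is open and dense in $\cP_{(H)}$. It is symplectomorphic to $T^*\cQ_{(H)}$ with its canonical form.
\item The refined seams are open and closed in the seams, and they form a stratification of $\cP$. The projection $\cP\to\cQ$ is a stratified surjective submersion for this stratification and the orbit type stratification of $\cQ$. It maps each non-empty seam $\cP^{(K)}_{(H)}$ onto $\cQ_{(H)}$.
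\end{enumerate}
\end{thm}
\begin{proof}
If $p_i\to p$ and $g_ip_i\to p'$ in $P$, then properness on $Q$ gives a convergent subsequence of $(g_i)$, so $p'\in G\cdot p$. Thus the orbit relation is closed. Since $\pi$ is open, $\cP$ is Hausdorff. The sets $P_{(K)}$ and the preseams are locally closed by \eqref{eq:model}. Hence so are their images, and so are the refined seams.

The frontier conditions now follow from Corollary~\ref{cor:frontier}. The continuous map $\cP\to\cQ$ is onto because $P$ contains the zero section. Everything else is contained in Lemma~\ref{lem:types}, Theorem~\ref{thm:strata}, Proposition~\ref{prop:seams} and Corollary~\ref{cor:frontier}.
\end{proof}

\begin{remark}\label{rem:literal}
The statement in \cite{DR} has the seams themselves as the strata in (iii) and (v). Example~\ref{ex:counter} rules this out in general, but it is correct in each of the following situations.
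\begin{enumerate}[label=(\alph*)]
\item \emph{A stratification is understood in Mather's sense}, as the assignment to each point of the germ of its piece \cite{Pflaum}, again without local finiteness. Seams and refined seams have the same germs.
\item \emph{The seams are connected.} They then equal the refined seams.
\item \emph{$G$ is abelian.} By \eqref{eq:I} and (A3), the set $\I(q)$ then depends only on $G_q$, so seams and refined seams agree.
\item \emph{$Q$ has no chain of three distinct orbit types}, as in the Glashow--Weinberg--Salam model of \cite{DR}. Then $L=K$ or $L=G_q$ in \eqref{eq:near}. So $p$ lies in the closure of $P^{(K)}_{(L)}$ exactly when it lies in the closure of $P_{(K)}$ and $(L)$ equals $(K)$ or $(G_q)$. By Corollary~\ref{cor:frontier}(ii), this depends only on the seam of $p$.
\end{enumerate}
\end{remark}

\section{Outlook}

Two questions are not addressed here.
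\begin{enumerate}[label=\arabic*.]
\item Refined seams need not be connected. Do their connected components also satisfy the frontier condition?
\item Our chart uses that the fibre of $J^{-1}(0)$ over the centre of a slice is the whole representation $X$. Is there an equally direct chart at non-zero momentum?
\end{enumerate}

\appendix
\section{Appendix: Conventions and standard tools}\label{app}

Manifolds are Hausdorff, and smoothness is understood in the sense of Michal and Bastiani. As in \cite{DR}, the model space may vary from one component to another. The same applies to the fibre of a bundle. A submanifold is locally a closed linear subspace in a chart.

\subsection{Slices and stratifications}

Of the definition of a slice $S$ at $q$ in \cite{DR,DRslice}, we use the following properties. Here $H=G_q$ is a Lie subgroup, and $G\to G/H$ is a principal bundle.
\begin{enumerate}[label=(SL\arabic*),leftmargin=*]
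\item The submanifold $S\ni q$ is $H$-invariant, and $gS\cap S\ne\emptyset$ implies $g\in H$.
\item There is a local section $\chi\colon U\to G$ of $G\to G/H$, with $\chi([e])=e$, such that $(u,s)\mapsto\chi(u)s$ is a diffeomorphism of $U\times S$ onto an open subset of $Q$.
\item There is an $H$-equivariant diffeomorphism, taking $q$ to $0$, of $S$ onto an invariant open neighbourhood of $0$ in a continuous representation $X$ of $H$.
\end{enumerate}
For a proper action, $H$ is compact and hence finite-dimensional. Its action on the Fr\'echet space $X$ is smooth, because it is linear and smooth near $0$.

A \emph{stratification} of a Hausdorff space is a partition into locally closed manifolds, carrying the subspace topology, that satisfies the \emph{frontier condition}: a piece that meets the closure of another piece is contained in that closure. Local finiteness is not required. The definition in \cite{DR} also asks that two distinct pieces do not each meet the closure of the other. This is automatic, since both would then be open and dense in their common closure, and so would intersect. A \emph{stratified submersion} is a continuous map that sends each piece submersively into a piece.

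\subsection{Compact groups and implicit functions}

Let a compact Lie group $K$ act smoothly and linearly on a Fr\'echet space. Then fixed points have arbitrarily small invariant neighbourhoods, and the Haar average is a continuous projection onto the fixed subspace. Averaging gives the following facts.
\begin{itemize}[itemsep=1pt]
\item A closed invariant subspace of finite dimension or codimension has a closed invariant complement.
\item A continuous equivariant linear surjection is surjective on fixed vectors.
\item A continuous invariant linear form that vanishes on fixed vectors is zero. Hence a continuous invariant non-degenerate pairing stays non-degenerate on fixed vectors.
\end{itemize}
We also use that a closed subgroup of $K$ which is isomorphic to $K$ as a Lie group equals $K$, since it has the same dimension and the same number of components.

\begin{thm}[{\cite[Theorem~2.3]{Gloeckner}}]\label{thm:ift}
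Let $Z$ be a locally convex space, and let $F$ and $E$ be finite-dimensional vector spaces. Let $\phi$ be a smooth $E$-valued map on a neighbourhood of $(z_0,0)$ in $Z\times F$. Suppose that $\phi(z_0,0)=0$ and that the partial derivative $F\to E$ at this point is invertible. Then, near $(z_0,0)$, the zero set of $\phi$ is the graph of a smooth map from a neighbourhood of $z_0$ to $F$.
\end{thm}

\end{document}
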